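\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Ker}{Ker}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\nil}{\mathfrak{n}}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{\bf Definition}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}

\title[Initial ideals of toric complexes]{Initial ideals of toric complexes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brun and R\"omer showed that the radical of an initial ideal of a toric complex defines the face ring of the corresponding regular subdivision. We derive this theorem directly from the definitions and Farkas' lemma. The proof uses no Gr\"obner bases, no inverse limits and no geometric properties of subdivisions, and it does not assume the case of a single cone. It applies to all real weights and determines the radical over every commutative ring.
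\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of Brun and R\"omer \cite[Theorem 5.11]{BR}. That theorem extends Sturmfels' correspondence between initial ideals and regular triangulations from one configuration of lattice points to complexes of such configurations, and from triangulations to subdivisions.

Here is the setting. A toric complex $T$ is a family of finite sets, its faces, which are realized compatibly as configurations of lattice vectors. Over a commutative ring $K$ it has a face ring $K[T]=S/I_T$, where $S$ is the polynomial ring on the union $\Gen(T)$ of the faces. A weight $\omega\colon\Gen(T)\to\R$ gives an initial ideal $\ini_\omega(I_T)$. It also gives a second family $\sd_\omega T$ of configurations, whose members we call cells. Let $I_\omega$ be the kernel of the natural surjection $S\to K[\sd_\omega T]$.

\begin{thm}\label{intro}
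If $K$ is reduced, then $\rad(\ini_\omega(I_T))=I_\omega$ for every toric complex $T$ and every weight $\omega$. In other words, the natural surjection induces an isomorphism
$$
\Phi\colon S/\rad(\ini_\omega(I_T))\longrightarrow K[\sd_\omega T].
$$
\end{thm}

The complex need not be embedded, pointed or graded. The hypothesis of \cite{BR} that the cones of the cells cover the cones of $T$ is not required. Reducedness of $K$ is used tacitly in \cite{BR} and cannot be omitted (Example \ref{nonreduced}). For general $K$ one has to add the nilradical of $K$ to $I_\omega$, and we prove the result in this form in Theorem \ref{main}.

The proof rests on two observations. First, if a set lies in a face but in no cell, then a system of linear inequalities has no solution, and its Farkas multipliers are the exponents of a binomial in $I_T$ whose initial monomial is supported on that set. Second, an initial form of an element of $I_T$ becomes a relation of a cell when the variables outside the cell are set to zero. With these facts an element of the radical can be removed one cell at a time.

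We know of two earlier proofs for complexes. The one in \cite{BR} first shows that $\sd_\omega T$ is a toric complex (Proposition 5.6 there) and, by way of fiber products, that face rings are inverse limits of monoid rings (4.2 and 4.6--4.8). It deduces that face rings are reduced, constructs $\Phi$ through the limit, and obtains an inverse from the covering property. Bruns, Koch and R\"omer \cite[Theorem 3.4]{BKR} work over a field with weights in $\N$. They quote the case of a single monoid from Bruns and Gubeladze \cite[Chapter 7]{BG} and reduce to it, using Buchberger's algorithm, decompositions of both ideals along the facets, and the fact that the subdivision is a complex with a reduced face ring. None of these preparations is needed below. In particular, we never have to know how two cells meet, and the reducedness of face rings is a consequence of the theorem.

The elementary ingredients have precedents. Linear programming duality was brought to this subject by Sturmfels, see \cite{ST91} and \cite[Theorem 8.3]{ST96}. The first inequality in the proof of Lemma \ref{restrict} and the homogeneity used in Step 1 of Theorem \ref{main} both occur in \cite[Section 5]{BR}. Restrictions to cells are compared with initial forms for general homogeneous ideals in \cite[Section 3]{BCMS}. Subtracting the restrictions of a polynomial one after another is a device from the proofs of \cite[Theorem 4.4]{BR} and \cite[Proposition 2.3]{BKR}, where it yields presentations of face rings. The saving here comes from applying this device to the radical itself, from applying Farkas' lemma to the definition of a cell, and from treating faces and cells by the same lemma.

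Section \ref{prereq} contains notation and the statement of Farkas' lemma. In Section \ref{complexes} we recall toric complexes and prove the lemma on restrictions. Section \ref{subdivisions} contains the proof of the theorem.

\section{Prerequisites}\label{prereq}

Throughout, $K$ is a non-zero commutative ring with nilradical $\nil$. For a finite set $E$ we write $K[E]=K[x_a\colon a\in E]$, and $K[\Z^d]$ is the ring of Laurent polynomials, with monomials $t^m$ for $m\in\Z^d$. As for ordinary polynomials, the coefficients of a nilpotent Laurent polynomial lie in $\nil$.

The support of $u\in\N^E$, or of the monomial $x^u$, is $\supp(u)=\{a\colon u(a)\ne0\}$. For $F\subseteq E$ we regard $\N^F$ as a subset of $\N^E$ and $K[F]$ as a subring of $K[E]$. The {\em restriction} $f|_F$ of $f\in K[E]$ is the sum of the terms of $f$ with support in $F$. The map $f\mapsto f|_F$ sets the other variables to zero, so it is a ring homomorphism $K[E]\to K[F]$.

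Maps from $E$ to an abelian group are extended additively to $\N^E$. Thus $\omega(u)=\sum_a u(a)\omega(a)$ for a weight $\omega\colon E\to\R$. For $f=\sum_u f_ux^u\ne0$ we put
$$
\omega(f)=\max\{\omega(u)\colon f_u\neq0\},\qquad
\ini_\omega(f)=\sum_{\omega(u)=\omega(f)}f_ux^u,
$$
and we put $\ini_\omega(0)=0$. For an ideal $I$, the elements $\ini_\omega(f)$ with $f\in I$ generate the {\em initial ideal} $\ini_\omega(I)$.

The following is the only result on polyhedra that we use.

\begin{lem}[Farkas]\label{farkas}
Let $A$ be an integer matrix and $b$ a real vector. If the system $A\xi\le b$ has no real solution, then there is a row vector $y$ with entries in $\N$ such that $yA=0$ and $yb<0$.
\end{lem}

With a real vector $y\ge0$ this is \cite[Corollary 7.1e]{SCH}. One can take $y$ integral because the rational polyhedral cone $\{y\ge0\colon yA=0\}$ is generated by integer vectors.

\section{Toric complexes and their face rings}\label{complexes}

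Let $G$ be a finite set with a map $T_G\colon G\to\Z^{d_G}$, and let $\omega$ be a weight defined on $G$. We call $F\subseteq G$ an {\em $\omega$-face} of $G$ if some linear form $\alpha$ on $\R^{d_G}$ satisfies
\begin{equation}\label{support}
\alpha(T_G(a))\le\omega(a)\ \text{ for all } a\in G,
\quad\text{with equality exactly for } a\in F.
\end{equation}
For the zero weight we speak of {\em $0$-faces}.

\begin{defn}[{\cite[Definition 3.1]{BR}}]\label{complex}
A {\em toric complex} $T$ is given by a finite family $\Pi_T$ of finite sets, called {\em faces}, injections $T_G\colon G\to\Z^{d_G}\setminus\{0\}$ for $G\in\Pi_T$, and injective homomorphisms $T_{FG}\colon\Z^{d_F}\to\Z^{d_G}$ for faces $F\subseteq G$, such that:
\begin{enumerate}
\item[(i)] the intersection of two faces is a face;
\item[(ii)] $T_{FG}\circ T_F$ agrees with $T_G$ on $F$;
\item[(iii)] $T_{GH}\circ T_{FG}=T_{FH}$ for faces $F\subseteq G\subseteq H$;
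\item[(iv)] the faces contained in a face $G$ are the $0$-faces of $G$.
\end{enumerate}
\end{defn}

In \cite{BR} the condition on $F\subseteq G$ in (iv) reads: $\cone(T_G(F))$ is a face of $\cone(T_G(G))$ and meets $T_G(G)$ in $T_G(F)$. Writing down a supporting linear form turns this into our wording.

From now on we fix $T$ and write $E=\Gen(T)$ for the union of its faces and $S=K[E]$. For a face $G$ consider the $K$-algebra homomorphism
$$
\tau_G\colon K[G]\to K[\Z^{d_G}],\qquad x^u\mapsto t^{T_G(u)}.
$$
Any subset $F$ of a face $G$ lies in a smallest face $F'$, by (i). Its {\em ideal of relations} is
$$
\Ic_F=K[F]\cap\Ker(\tau_G).
$$
This ideal does not depend on $G$. Indeed, by (ii) the restriction of $\tau_G$ to $K[F']$ is $\tau_{F'}$ followed by the injection induced by $T_{F'G}$. Note that $\Ic_F\subseteq\Ic_G$.

\begin{defn}[{\cite[Definition 4.1]{BR}}]\label{facering}
The ideal $I_T\subseteq S$ is generated by the monomials whose support lies in no face, together with the $\Ic_G$ for $G\in\Pi_T$. The {\em face ring} of $T$ is $K[T]=S/I_T$.
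\end{defn}

We shall apply the next lemma twice, first to the zero weight and later to an arbitrary one.

\begin{lem}\label{restrict}
Let $\omega\colon E\to\R$, let $G\in\Pi_T$, and let $F$ be an $\omega$-face of $G$. If $f\in S$ and $f|_G\in\Ic_G$, then $\ini_\omega(f)|_F\in\Ic_F$.
\end{lem}

\begin{proof}
We may assume $f\neq0$. Choose $\alpha$ as in \eqref{support}. Every monomial $x^u$ of $f|_G$ satisfies
$$
\alpha(T_G(u))\le\omega(u)\le\omega(f).
$$
Equality holds on the left if and only if $\supp(u)\subseteq F$, and on the right if and only if $x^u$ occurs in $\ini_\omega(f)$. Hence $\tau_G(\ini_\omega(f)|_F)$ is the sum of those terms $ct^m$ of $\tau_G(f|_G)$ for which $\alpha(m)=\omega(f)$. But $\tau_G(f|_G)=0$.
\end{proof}

\begin{cor}\label{faces}
If $f\in I_T$ and $G\in\Pi_T$, then $f|_G\in\Ic_G$.
\end{cor}

\begin{proof}
Since restriction is a ring homomorphism, it is enough to treat the generators of $I_T$. The monomial generators restrict to zero. Let $f\in\Ic_H$ for a face $H$. By (i) and (iv) the set $G\cap H$ is a $0$-face of $H$. As $\ini_0(f)=f$, Lemma \ref{restrict} gives $f|_G=f|_{G\cap H}\in\Ic_{G\cap H}\subseteq\Ic_G$.
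\end{proof}

\section{Subdivisions and initial ideals}\label{subdivisions}

We now fix an arbitrary weight $\omega\colon E\to\R$.

\begin{defn}\label{cell}
A {\em cell} is a set $F$ that is contained in some face and is an $\omega$-face of $F'$. The ideal $J_\omega\subseteq S$ is generated by the monomials whose support lies in no cell, and
$$
I_\omega=J_\omega+\sum_{F\text{ a cell}}\Ic_FS.
$$
\end{defn}

By \cite[Definition 5.4]{BR}, $\sd_\omega T$ consists of the cells $F$, each equipped with the restriction of $T_{F'}$. Its face ring is formed as in Definition \ref{facering} from the polynomial ring on the union $\Gen(\sd_\omega T)$ of the cells. The remaining variables of $S$ lie in $J_\omega$. Therefore $I_\omega$ is the kernel of the natural surjection
$$
S\to K[\Gen(\sd_\omega T)]\to K[\sd_\omega T],
$$
which is the map that induces $\Phi$ in \cite{BR}.

\begin{lem}\label{noncell}
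If $U\subseteq E$ lies in no cell, then $\ini_\omega(I_T)$ contains a monomial with support in $U$.
\end{lem}

\begin{proof}
If $U$ lies in no face, take $\prod_{a\in U}x_a$. Otherwise let $G=U'$ and consider the following inequalities for a linear form $\alpha$ on $\R^{d_G}$:
$$
\alpha(T_G(a))\le\omega(a)\quad(a\in G),\qquad
-\alpha(T_G(a))\le-\omega(a)\quad(a\in U).
$$
A solution would define an $\omega$-face $F$ of $G$ with $U\subseteq F\subseteq G$. Then $F'=G$, and $F$ would be a cell containing $U$. So there is no solution, and Lemma \ref{farkas} provides multipliers $v\in\N^G$ and $u\in\N^U$ with
$$
T_G(v)-T_G(u)=0,\qquad \omega(v)-\omega(u)<0.
$$
Thus $x^u-x^v\in\Ic_G\subseteq I_T$ and $\ini_\omega(x^u-x^v)=x^u$.
\end{proof}

\begin{thm}\label{main}
For every toric complex $T$ and every $\omega\colon\Gen(T)\to\R$,
$$
\rad(\ini_\omega(I_T))=I_\omega+\nil S.
$$
In particular, if $K$ is reduced, then $\Phi\colon S/\rad(\ini_\omega(I_T))\to K[\sd_\omega T]$ is well defined and is an isomorphism.
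\end{thm}

\begin{proof}
Write $R=\rad(\ini_\omega(I_T))$ and $Q=I_\omega+\nil S$.

{\em Step 1: $Q\subseteq R$.} Clearly $\nil S\subseteq R$. A monomial whose support $U$ lies in no cell has a power divisible by the monomial of Lemma \ref{noncell}, so $J_\omega\subseteq R$. If $F$ is a cell and $u\in\N^F$, then $T_{F'}(u)$ determines $\omega(u)$, by \eqref{support}. Hence the $\omega$-homogeneous components of an element of $\Ic_F$ again lie in $\Ic_F\subseteq I_T$. They are their own initial forms, so $\Ic_F\subseteq\ini_\omega(I_T)$.

{\em Step 2: $f|_F\in Q$ for every $f\in R$ and every cell $F$.} By Corollary \ref{faces} and Lemma \ref{restrict}, both with $G=F'$, the ring homomorphism $h\mapsto\tau_{F'}(h|_F)$ vanishes on $\ini_\omega(I_T)$. So $\tau_{F'}(f|_F)$ is nilpotent, and its coefficients lie in $\nil$. Lifting its monomials to $K[F]$, we write it as $\tau_{F'}(g)$ with $g\in\nil K[F]$; for reduced $K$ this is just $g=0$. Then $f|_F\in g+\Ic_F\subseteq Q$.

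{\em Step 3: $R\subseteq Q$.} Suppose not, and choose $f\in R\setminus Q$ with the fewest terms. Since $f\notin J_\omega$, there is a cell $F$ with $f|_F\ne0$. By Steps 2 and 1 we have $f|_F\in Q\subseteq R$. So $f-f|_F$ lies in $R\setminus Q$ and has fewer terms than $f$, a contradiction.
\end{proof}

This proves Theorem \ref{intro}. The same steps give the following description of the radical, which for a homogeneous toric ideal is due to Zhu \cite{ZHU}.

\begin{cor}
Let $K$ be reduced. Then $K[\sd_\omega T]$ and $K[T]$ are reduced, and
$$
\rad(\ini_\omega(I_T))=\bigcap_{F\text{ a cell}}\bigl(\Ic_FS+(x_a\colon a\notin F)\bigr).
$$
\end{cor}

\begin{proof}
By Theorem \ref{main} the ideal $I_\omega$ is radical. For $\omega=0$ the cells are the faces, so $I_T$ is radical as well. The intersection is the ideal $N$ of all $f$ with $f|_F\in\Ic_F$ for every cell $F$. Steps 1 and 2 show that $Q\subseteq R\subseteq N$, and Step 3 with $N$ in place of $R$ shows that $N\subseteq Q$.
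\end{proof}

\begin{ex}\label{nonreduced}
Let $K=\Z/4\Z$ and let $T$ have the faces $\emptyset$ and $\{a\}$, with $a$ mapped to $1\in\Z$. For every $\omega$ we have $\sd_\omega T=T$ and $I_T=I_\omega=0$, whereas $\rad(\ini_\omega(I_T))=2S$. So the summand $\nil S$ in Theorem \ref{main} is necessary, even when $K$ is noetherian.
\end{ex}

\begin{rem}
The three steps also apply to $R=\ini_\omega(I_T)+J_\omega$ and $Q=I_\omega$, because the homomorphism of Step 2 vanishes on this $R$. Thus $\ini_\omega(I_T)+J_\omega=I_\omega$ over every ring $K$. Together with Lemma \ref{noncell}, this shows that $K[\sd_\omega T]$ is always the quotient of $S/\ini_\omega(I_T)$ by an ideal generated by nilpotent monomials.
\end{rem}

\end{document}
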